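\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ATL}{\textsf{ATL}}
\newcommand{\ATLs}{\textsf{ATL}$^{*}$}
\newcommand{\CTL}{\textsf{CTL}}
\newcommand{\CTLs}{\textsf{CTL}$^{*}$}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\CGS}{\textsf{CGS}}
\newcommand{\PMS}{\textsf{PMS}}
\newcommand{\EXP}[1]{\textsc{#1Exptime}}
\newcommand{\tpl}[1]{\langle #1\rangle}
\newcommand{\can}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\opX}{\mathsf{X}}
\newcommand{\opF}{\mathsf{F}}
\newcommand{\opG}{\mathsf{G}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opE}{\mathsf{E}}
\newcommand{\opU}{\mathbin{\mathsf{U}}}
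\newcommand{\opR}{\mathbin{\mathsf{R}}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\PS}{\mathcal{S}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Au}{\mathcal{D}}
\newcommand{\Gm}{\mathcal{H}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\poly}{\mathrm{poly}}

\title{A short proof of the complexity of\\ module checking for pushdown multi-agent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bozzelli, Murano and Peron proved that module checking of pushdown multi-agent systems is \EXP{2}-complete for \ATL\ and \EXP{4}-complete for \ATLs. We give a simpler proof. Their lower bound for \ATLs\ attaches three nested levels of counters to every tape cell of a Turing machine and verifies them in auxiliary trees. In our reduction the stack holds the bare computation, and one counter is revealed bit by bit in reply to the queries of an adversary. Two consistency rules, enforced by a single strategic subformula, make the counter exact. The upper bounds follow from a direct reduction to pushdown parity games.
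\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Model checking} asks whether the computation tree of a system satisfies a temporal formula. The computation tree of an \emph{open} system depends on its environment, which may disable some of the choices offered to it. \emph{Module checking}, due to Kupferman and Vardi~\cite{KV96}, therefore asks whether the formula holds in all the trees that an environment can produce. Systems with several agents are usually specified in the alternating-time logics \ATL\ and \ATLs~\cite{AHK02}, which describe what coalitions can enforce. Jamroga and Murano showed that model checking these logics does not subsume module checking~\cite{JM14}, and they combined the two frameworks~\cite{JM15}. Bozzelli and Murano~\cite{BM17} determined the complexity of the combination for finite-state systems.

\paragraph{Verification of pushdown systems.}
A stack allows a system to model recursion. Pushdown module checking against \CTL\ and \CTLs\ was studied in~\cite{BMP10}, and model checking of pushdown multi-agent systems (\PMS) in~\cite{MP15,CSW16}. Bozzelli, Murano and Peron completed the picture in Table~\ref{tab:known} with the following result.

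\begin{thm}[\cite{BMP26}]\label{thm:main}
Module checking of \PMS\ is \EXP{4}-complete for \ATLs, and hardness holds already for two-player turn-based \PMS. For \ATL\ the problem is \EXP{2}-complete. For each fixed formula of either logic it is in \EXP{}, and for some fixed \ATL\ formula it is \EXP{}-hard.
\end{thm}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Finite-state module checking & Pushdown module checking\\
\hline
\CTL  & \EXP{}~\cite{KV96}  & \EXP{2}~\cite{BMP10}\\
\CTLs & \EXP{2}~\cite{KV96} & \EXP{3}~\cite{BMP10}\\
\ATL  & \EXP{}~\cite{BM17}  & \EXP{2}~\cite{BMP26}\\
\ATLs & \EXP{3}~\cite{BM17} & \EXP{4}~\cite{BMP26}\\
\hline
\end{tabular}
\caption{Complexity of module checking. All entries are completeness results.}\label{tab:known}
\end{table}

The hardest part is the lower bound for \ATLs, which simulates an alternating Turing machine working in triply exponential space. In the proof of~\cite{BMP26}, the only one we know of, each tape cell carries its address, each bit of that address carries an address, and each bit of the latter carries an address again. All of this is pushed on the stack and later popped into trees of marked copies. Separate formulas check the format, the first and last values, and the increments at each level, as well as the transitions of the machine.

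\paragraph{Our contribution.}
We give a proof of Theorem~\ref{thm:main} in which no address is stored and no format is checked. The environment pushes the computation of the machine cell by cell. When a cell is disputed, it pops as many symbols as are needed to reach the previous configuration. The only difficulty is to make it count these pops correctly, and we do so as follows.
\begin{itemize}
\item The counter is never written out by the environment. Between two pops the \emph{adversary} asks for any bits of it that he likes. An honest environment can answer every question, and a dishonest one is exposed by the adversary who asks all of them. So nothing has to check that the positions of the counter are enumerated correctly.
\item A position is named by a \emph{set} of $n$-bit numbers, listed in any order and with repetitions. Every list is a valid name.
\item The counter is correct if every \emph{pair} of answers obeys two rules. One subformula $\can{\mi{env}}\psi$ enforces both, and it is the only quantified subformula that is not in \CTL.
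\end{itemize}
For the upper bounds we go directly to a pushdown parity game. This avoids the alternating automata on game structures, the pushdown tree automata and the tree encodings of~\cite{BMP26}. Apart from classical facts on automata, games and alternation, we import only the lower bounds for \CTL\ from~\cite{BMP10}. As in~\cite{BMP26}, these supply the hardness claims for \ATL\ and for a fixed formula.

Several ingredients are borrowed. Disputing a cell by popping back one configuration is the classical technique for alternating pushdown automata and pushdown games~\cite{LLS84,Wal01}. Testing whether a final $n$-bit word occurs in an earlier list goes back to~\cite{CKS81}, and was done in \LTL\ in~\cite{KV05}. Letting a player point at an error that a temporal formula then verifies is familiar from~\cite{VS85,LMS04,Boz07}. Checking a large table at a few addresses chosen by an adversary is in the spirit of~\cite{BFL91}. From~\cite{BMP26} we keep two ideas: the formula forces the environment to be deterministic at some nodes, and a strategic quantifier compares exponentially long addresses. The upper bound guesses the truth of subformulas and uses deterministic word automata as in~\cite{BM17}. Like~\cite{BMP26}, it removes alternation by guessing positional strategies~\cite{EJ91,MS95}.

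Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bound for \ATLs. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\mi{AP}$, $\mi{Ag}$ and $\mi{Ac}$ be finite nonempty sets of propositions, agents and actions. For $A\subseteq\mi{Ag}$, an \emph{$A$-decision} is an element of $\mi{Ac}^A$. The $\mi{Ag}$-decisions are called \emph{full}. We put $\mi{Tower}(k,3)=2^{2^{2^k}}$.

\paragraph{Concurrent game structures (\CGS).}
A \CGS\ $\GS=\tpl{S,s_0,\mi{Lab},\tau}$ has a set $S$ of states, an initial state $s_0$, a labelling $\mi{Lab}:S\to 2^{\mi{AP}}$, and a partial function $\tau$ from states and full decisions to states. The values $\tau(s,d)$ are the \emph{successors} of $s$, and every state has at least one. A \emph{play} is an infinite sequence of states, each a successor of the previous one. A \emph{history} is a nonempty finite prefix of a play.

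An $A$-decision $d_A$ is \emph{available} at $s$ if $\tau(s,d)$ is defined for some $d$ extending $d_A$. The set of all such successors $\tau(s,d)$ is then called an \emph{$A$-option} at $s$. A \emph{strategy} for $A$ selects an available $A$-decision, and hence an $A$-option, after every history. Its \emph{outcomes} from $s$ are the plays from $s$ that always move into the selected option.

\paragraph{Pushdown multi-agent systems (\PMS).}
A \PMS\ is a tuple $\PS=\tpl{Q,\Gamma\cup\{\gamma_0\},q_0,\mi{Lab},\Delta}$. Here $Q$ is a finite set of control states labelled by $\mi{Lab}$, $q_0\in Q$ is initial, $\Gamma$ is a finite stack alphabet, and $\gamma_0\notin\Gamma$ marks the bottom of the stack. The partial function $\Delta$, given as a table, maps a control state $q$, a top symbol $\gamma$ and a full decision to a \emph{move} $(q',\beta)\in Q\times\Gamma^*$. Every pair $(q,\gamma)$ has at least one move. The move changes the control state to $q'$, removes $\gamma$ unless $\gamma=\gamma_0$, and pushes $\beta$.

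This defines a \CGS\ $\GS(\PS)$ on the configurations $Q\times\Gamma^*\gamma_0$, with initial state $(q_0,\gamma_0)$ and the labels of the control states. The successors of a configuration correspond bijectively to its moves. We write $|\PS|$ for the size of the description of $\PS$.

\subsection{The logics \ATLs\ and \ATL}

The formulas of \ATLs\ are given by
\[
\varphi::=\mathtt{true}\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\opX\varphi\mid\varphi\opU\varphi\mid\can{A}\varphi
\qquad(p\in\mi{AP},\ A\subseteq\mi{Ag}).
\]
They are evaluated on plays. Propositions, connectives, $\opX$ and $\opU$ have their \LTL\ meaning. The \emph{basic} formula $\can{A}\psi$ holds if $A$ has a strategy all of whose outcomes from the current state satisfy $\psi$. We use the usual abbreviations $\opF$, $\opG$, $\opR$ (release) and $\oplus$ (exclusive or), and the path quantifiers $\opA=\can{\emptyset}$ and $\opE=\can{\mi{Ag}}$.

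A \emph{state formula} is a Boolean combination of propositions and basic formulas. A \CGS\ satisfies it if it holds at the initial state. \ATL\ consists of the state formulas in which every basic subformula is $\can{A}\opX\chi$, $\can{A}(\chi\opU\chi')$ or $\can{A}(\chi\opR\chi')$, with $\chi,\chi'$ state formulas. It contains \CTL.

\subsection{\ATLs\ and \ATL\ pushdown module checking}

A \CGS\ is \emph{open} if there is an agent $\mi{env}$ such that each state is of one of two kinds. At an \emph{environment state} exactly one $(\mi{Ag}\setminus\{\mi{env}\})$-decision is available. At a \emph{system state} exactly one $\{\mi{env}\}$-decision is available. (A state of both kinds has a single successor.)

An \emph{environment strategy tree} is obtained from the unwinding of $\GS$ by keeping all children of each system node and a nonempty set of children of each environment node. It is again a \CGS, in which the decisions leading to deleted children are undefined. The set of these trees is $\mi{exec}(\GS)$. We write $\GS\models^r\varphi$ if all of them satisfy $\varphi$.

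A \PMS\ $\PS$ is open if $\GS(\PS)$ is. The kind of a configuration then depends only on its control state and top symbol. \emph{Pushdown module checking} asks, given an open \PMS\ $\PS$ and a state formula $\varphi$, whether $\GS(\PS)\models^r\varphi$.

In the \emph{two-player turn-based} \PMS\ that we construct, the agents are $\mi{env}$ and $\mi{sys}$. Each control state has an owner who selects the move, while the other agent has just one available action. Such a \PMS\ is open.

\section{Decision procedures}\label{sec:upper}

The relation $\GS(\PS)\models^r\varphi$ fails exactly when some tree in $\mi{exec}(\GS(\PS))$ satisfies $\neg\varphi$. So it suffices to decide whether some tree satisfies a given formula. We use three classical results. A parity condition holds when the largest colour seen infinitely often is even.

\begin{prop}[\cite{VW94,Pit07}]\label{prop:det}
A nondeterministic B\"uchi word automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ colours, computable in time polynomial in $2^{s\log s}$ and the size of the alphabet. An \LTL\ formula has an equivalent deterministic parity automaton computable in doubly exponential time.
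\end{prop}

\begin{prop}[\cite{EJ91,Zie98}]\label{prop:pos}
In a parity game with finitely many colours, on a finite or infinite graph, each position is winning for one of the players. Each player has one positional strategy that wins from all of that player's winning positions.
\end{prop}

\begin{prop}[\cite{Wal01}; see also {\cite[Section~4]{FZ12}}]\label{prop:wal}
Consider a parity game on the configurations of a pushdown system, in which owners and colours depend on the control state and each transition replaces the top symbol by at most two symbols. If there are $s$ control states, $g$ stack symbols and $c$ colours, the winner can be computed in time $(g\cdot 2^{sc})^{O(c)}$.
\end{prop}

\subsection{Upper bounds for \ATL\ and \ATLs}

Fix an open \PMS\ $\PS$ and a state formula $\varphi$. The \emph{atoms} are the propositions and the basic subformulas of $\varphi$, and a \emph{type} is a set of atoms. We regard $\varphi$ as a Boolean formula over atoms. For each basic subformula $\theta=\can{A}\psi$ we regard $\psi$ as an \LTL\ formula over atoms, and we fix a deterministic parity automaton $\Au_\theta$ for it, with initial state $r_\theta$.

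Let $R$ be the disjoint union of the state sets of these automata, and $\delta$ the union of their transition functions. For a state $r$ of $\Au_{\can{A}\psi}$ put $A_r=A$. Let $m=|R|+|\varphi|$.

\begin{thm}\label{thm:upper}
Given $\PS$, $\varphi$ and the automata $\Au_\theta$, one can decide in time $2^{\poly(|\PS|)\cdot 2^{\poly(m)}}$ whether some tree in $\mi{exec}(\GS(\PS))$ satisfies $\varphi$.
\end{thm}

For \ATLs, $m$ is doubly exponential in $|\varphi|$ by Proposition~\ref{prop:det}. For \ATL, four states suffice for each $\Au_\theta$, so $m=O(|\varphi|)$. For a fixed formula, $m$ is constant. Pushdown module checking against \CTL\ is \EXP{2}-hard, and \EXP{}-hard for some fixed formula~\cite{BMP10}. This gives all of Theorem~\ref{thm:main} except \EXP{4}-hardness.

\begin{cor}\label{cor:upper}
Pushdown module checking is in \EXP{4} for \ATLs\ and is \EXP{2}-complete for \ATL. It is in \EXP{} for each fixed formula, and \EXP{}-hard for some fixed \ATL\ formula.
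\end{cor}

\paragraph{The game.}
A \emph{card} for a control state $q$ and a top symbol $\gamma$ is a tuple $(C,t,Z^+,Z^-)$ where:
\begin{itemize}
\item $C$ is a nonempty set of moves of $(q,\gamma)$, containing all of them if $(q,\gamma)$ belongs to system configurations;
\item $t$ is a type that agrees with $\mi{Lab}(q)$ on the propositions of $\varphi$;
\item for each $r\in R$, the set $Z^+(r)\subseteq C$ is an $A_r$-option, and the set $Z^-(r)\subseteq C$ meets every $A_r$-option. Options are computed after deleting the moves outside $C$.
\end{itemize}
Two players start from the initial configuration of $\PS$. At each step \emph{Builder} chooses a card for the current configuration, and \emph{Pathfinder} chooses a move $\mu\in C$, which is executed. The step produces the letter $(t,Y^+,Y^-)$, where $Y^\pm=\{r\mid\mu\in Z^\pm(r)\}$.

Builder wins a play with letters $(t_j,Y_j^+,Y_j^-)_{j\ge0}$ if $t_0$ satisfies $\varphi$ and the following two conditions hold for every $i$ and every basic subformula $\theta$. Here $r_ir_{i+1}\cdots$ is the run of $\Au_\theta$ given by $r_i=r_\theta$ and $r_{j+1}=\delta(r_j,t_j)$.
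\begin{itemize}
\item[$(+)$] If $\theta\in t_i$ and $r_j\in Y_j^+$ for all $j\ge i$, then the run is accepting.
\item[$(-)$] If $\theta\notin t_i$ and $r_j\in Y_j^-$ for all $j\ge i$, then the run is rejecting.
\end{itemize}

\begin{lem}\label{lem:cards}
Builder has a winning strategy iff some tree in $\mi{exec}(\GS(\PS))$ satisfies $\varphi$.
\end{lem}

\begin{proof}
A strategy of Builder amounts to a tree $\Tr\in\mi{exec}(\GS(\PS))$ with a card $(C_x,t_x,Z_x^+,Z_x^-)$ at each node $x$, where $C_x$ is the set of children of $x$. The plays consistent with the strategy are the branches of $\Tr$.

Given a tree $\Tr$ with types $t_x$ and a basic subformula $\theta=\can{A}\psi$, consider the following parity game $P_\theta$. At a position $(x,r)$, with $r$ a state of $\Au_\theta$, the coalition chooses an $A$-option at $x$. Its opponent chooses a node $y$ in this option, and play continues from $(y,\delta(r,t_x))$. The coalition wins if the run of $\Au_\theta$ is accepting. Call an atom \emph{truthful} if it belongs to $t_x$ for exactly the nodes $x$ at which it holds. By the semantics of $\can{A}$:
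\begin{quote}
$(*)$ If the atoms of $\psi$ are truthful, then $\theta$ holds at $x$ iff the coalition wins $P_\theta$ from $(x,r_\theta)$.
\end{quote}

Suppose that Builder's strategy is winning. Propositions are truthful, and we show by induction that each basic subformula $\theta$ is. If $\theta\in t_x$, the coalition wins from $(x,r_\theta)$ by choosing $Z_y^+(r)$ at every position $(y,r)$, because of $(+)$. If $\theta\notin t_x$, the opponent wins by always replying with a node of $Z_y^-(r)$, because of $(-)$. So $\theta$ is truthful by $(*)$. The type of the root satisfies $\varphi$, and hence so does $\Tr$.

Conversely, let $\Tr$ satisfy $\varphi$, and give each node its true type. In each $P_\theta$ fix positional strategies for both players as in Proposition~\ref{prop:pos}. Let $Z_x^+(r)$ be the option that the coalition chooses at $(x,r)$. Let $Z_x^-(r)$ be the set of the opponent's replies to all options at $(x,r)$. This defines a card at each node. A branch satisfying the premise of $(+)$ yields a play that follows the coalition's strategy, from a position that is winning for it by $(*)$. A branch satisfying the premise of $(-)$ likewise yields a play that follows the opponent's strategy from a position winning for him. So both conditions hold on every branch.
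\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The words on which Builder loses are recognised by a B\"uchi automaton with $O(m^2)$ states. It accepts if $t_0$ falsifies $\varphi$. Otherwise it guesses $i$ and $\theta$, simulates $\Au_\theta$ while checking the premise of $(+)$ or $(-)$, and guesses and verifies a largest recurring colour of the wrong parity. Determinising it and adding $1$ to all colours gives a deterministic parity automaton $\Au$ for Builder's winning condition, with $2^{\poly(m)}$ states and $\poly(m)$ colours.

Now play the game with the state of $\Au$ kept in the control, where it determines the colour. Builder announces a card by pushing it. Pathfinder pops it, chooses a move and updates $\Au$. The move is then executed one stack symbol at a time. This pushdown parity game has $\poly(|\PS|)\cdot2^{\poly(m)}$ control states, $2^{O(m|\PS|)}$ stack symbols and $\poly(m)$ colours. Proposition~\ref{prop:wal} and Lemma~\ref{lem:cards} complete the proof.
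\end{proof}

\section{\EXP{4}-hardness of \ATLs\ pushdown module checking}\label{sec:lower}

This section proves the remaining part of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:lower}
Pushdown module checking against \ATLs\ is \EXP{4}-hard for two-player turn-based \PMS.
\end{thm}

The class \EXP{4} equals alternating triply exponential space~\cite{CKS81}. Fix a one-tape alternating Turing machine $\TM$ for a \EXP{4}-complete language, with tape alphabet $\Sigma$, blank $\#$ and state set $Q_\TM$. We make the following standard assumptions.
\begin{itemize}
\item On input $\alpha$, the head starts on cell $1$ and stays within cells $1,\dots,\mi{Tower}(h(|\alpha|),3)$, where $h$ is a polynomial with $h(k)\ge k$.
\item Each configuration has two transitions, numbered $0$ and $1$. The initial state $q_{\mi{in}}$ is not halting, and its two transitions coincide.
\item Every computation reaches the accepting or the rejecting state, after which the configuration repeats forever.
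\end{itemize}
So if $\TM$ accepts $\alpha$, the existential player has a strategy that avoids the rejecting state. Otherwise the universal player has a strategy that reaches it. As \EXP{4} is closed under complement, Theorem~\ref{thm:lower} follows from the next statement.

\begin{thm}\label{thm:reduction}
Given a nonempty input $\alpha$, one can construct in polynomial time a two-player turn-based \PMS\ $\PS$ and an \ATLs\ state formula $\varphi$ such that $\TM$ accepts $\alpha$ iff some tree in $\mi{exec}(\GS(\PS))$ satisfies $\varphi$, that is, iff $\GS(\PS)\not\models^r\neg\varphi$.
\end{thm}

Throughout, we put
\[
n=h(|\alpha|)+1,\qquad K=2^{2^n},\qquad N=2^{K-1},\qquad W=N+2 .
\]
Then $N\ge\mi{Tower}(n-1,3)$. Among the cells $0,\dots,W-1$, the first and the last are therefore always blank and never visited.

\subsection{Encoding of computations}

The possible contents of a cell form the set $\Lambda=\Sigma\cup(Q_\TM\times\Sigma)$. The stack alphabet is $\Gamma=\Lambda\times\{0,1\}$. A \emph{row} is a word in $\Gamma^W$ whose first components are the cells $0,\dots,W-1$ of a configuration. The bit on the head cell selects the next transition, and the other bits are irrelevant. There is a function $\mi{next}:\Gamma^3\to\Lambda$ that computes the next content of a cell from its left neighbour, the cell itself and its right neighbour.

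We write rows one after another, without separators, as a sequence $u_0u_1\cdots$ over $\Gamma$. It begins with the \emph{opening} $u_0\cdots u_{|\alpha|}$, which consists of the contents $\#,(q_{\mi{in}},\alpha_1),\alpha_2,\dots,\alpha_{|\alpha|}$, each with bit $0$. Put $u_i=(\#,0)$ for $i<0$. A content $\lambda$ is \emph{correct} at position $i>|\alpha|$ if
\begin{equation}\label{eq:correct}
\lambda=\mi{next}(u_{i-W-1},u_{i-W},u_{i-W+1}).
\end{equation}

\begin{lem}\label{lem:rows}
If all contents after the opening are correct, then $u_0\cdots u_i$ is a prefix of the sequence of rows of a computation of $\TM$ on $\alpha$, whose transitions are selected by the bits on the head cells.
\end{lem}

\begin{proof}
We use induction on $i$. For $|\alpha|<i<W$ all three arguments in~\eqref{eq:correct} are blank, so the initial row is completed by blanks. For $i\ge W$ the arguments are the same cell and its two neighbours in the previous row. The only exception is at the two ends of a row. There the missing neighbour, which is blank, is replaced by $u_{-1}$ or by an end cell of an adjacent row, which is blank too.
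\end{proof}

\subsection{Construction of the open \PMS}

We first describe a pushdown game $\Gm$ between \emph{Prover} (the agent $\mi{env}$) and \emph{Refuter} (the agent $\mi{sys}$). The system $\PS$ will be its arena with one addition.

\paragraph{Push phase.}
The first move pushes the opening. Then the following is repeated. Prover announces a content $\lambda\in\Lambda$ that does not contain the rejecting state. Refuter either \emph{challenges} it, which starts the pop phase, or lets it pass. In the latter case a bit $b$ is chosen and $(\lambda,b)$ is pushed. Refuter chooses $b$ if $\lambda$ contains a universal state, and Prover chooses it otherwise.

\paragraph{Pop phase.}
This phase consists of rounds $0,1,2,\dots$. Prover opens each round by choosing a flag $f\in\{0,1\}$. Refuter then makes any number of \emph{queries}, described below. When he ends the round, one symbol is popped. If $f=0$, the next round begins.

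If $f=1$, the \emph{final test} pops three more symbols $v_1,v_2,v_3$, in this order. It moves to a sink $\st{ok}$ if the challenged content equals $\mi{next}(v_3,v_2,v_1)$, and to a sink $\st{fail}$ otherwise. The bottom symbol, which is never removed, is read as $(\#,0)$.

Suppose that position $i$ is challenged, so that the stack is $u_{i-1}\cdots u_0\gamma_0$. After $N$ rounds its top is $u_{i-N-1}=u_{i-W+1}$. Hence \emph{if the flag is raised in round $N-1$, the final test checks exactly~\eqref{eq:correct}}.

\paragraph{Queries.}
In a query, Refuter writes a finite, possibly empty list of numbers from $\{0,\dots,2^n-1\}$. The \emph{name} of the query is the number $a\in\{0,\dots,K-1\}$ whose binary digit of weight $2^\ell$ is $1$ iff $\ell$ occurs in the list. Every $a$ is the name of some list, and only the empty list has name $0$.

Prover answers with four bits $(\mi{in},\mi{old},\mi{out},\mi{new})$. They stand for one column of a binary increment: the incoming carry, the old digit, the outgoing carry and the new digit. The \emph{admissible} answers are as follows.
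\begin{itemize}
\item If the list is empty, the answer must be $(f,0,1,0)$, where $f$ is the current flag.
\item Otherwise it must satisfy $\mi{in}+\mi{old}=2\,\mi{out}+\mi{new}$, with $\mi{old}=0$ in round $0$.
\end{itemize}

\paragraph{Winning condition.}
Prover wins a play of $\Gm$ if it avoids $\st{fail}$ and obeys the following two rules. They apply to every answered query $e$, with name $a$, and every later answered query $e'$, with name $a'$.
\begin{itemize}
\item[(R1)] If $e$ and $e'$ are in the same round and $a'\equiv a+1\pmod K$, then $\mi{out}(e)=\mi{in}(e')$.
\item[(R2)] If $e'$ is in the round after that of $e$ and $a'=a$, then $\mi{new}(e)=\mi{old}(e')$.
\end{itemize}
In particular, Refuter gains nothing by staying forever in one round or in one query.

\begin{lem}\label{lem:count}
In the pop phase:
\begin{enumerate}
\item[(a)] Prover has a strategy that obeys the rules and chooses $f=1$ in round $t$ iff $t=N-1$.
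\item[(b)] Refuter has a strategy that ends every round, and against which every play obeying the rules has $f=1$ in round $t$ iff $t=N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In round $t$, Prover chooses the flag as stated and considers the addition of $1$ to the $(K-1)$-digit binary number $t$. She answers a query named $a\ge1$ with the column of weight $2^{a-1}$, taking the carry into the lowest column to be $1$. These answers are admissible. The carry out of the highest column is $1$ iff $t=N-1$, so it equals $f$. Hence (R1) holds, including for the pairs of names $(0,1)$ and $(K-1,0)$. Rule (R2) holds because the new digits of a round $t<N-1$ are the digits of $t+1$.

(b) In every round Refuter queries the names $0,1,\dots,K-1,0$ and then ends the round. Let $x_t$ and $y_t$ be the numbers in $\{0,\dots,N-1\}$ whose digits of weight $2^{a-1}$ are the bits $\mi{old}$ and $\mi{new}$, respectively, given for the name $a\geq 1$ in round $t$. Multiply the equation $\mi{in}+\mi{old}=2\,\mi{out}+\mi{new}$ for the name $a$ by $2^{a-1}$, and sum over $a=1,\dots,K-1$. By (R1) the inner carries cancel, the first carry is $1$, and the last one is the flag $f_t$ of the round. Thus
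\[
1+x_t=Nf_t+y_t .
\]
Also $x_0=0$, and $x_{t+1}=y_t$ by (R2). By induction $x_t=t$, and $f_t=1$ iff $t=N-1$.
\end{proof}

\begin{lem}\label{lem:game}
Prover has a winning strategy in $\Gm$ iff $\TM$ accepts $\alpha$.
\end{lem}

\begin{proof}
Suppose that $\TM$ accepts. Prover always announces the correct content, and she chooses the bits on existential head cells by a winning strategy of the existential player. By Lemma~\ref{lem:rows} she never needs to announce the rejecting state. If challenged, she follows Lemma~\ref{lem:count}(a). The rules are obeyed, and the final test succeeds if it is reached.

Suppose that $\TM$ rejects. Refuter chooses the bits on universal head cells by a winning strategy of the universal player, and he challenges the first incorrect announcement. There is one, since otherwise Lemma~\ref{lem:rows} shows that Prover would announce the rejecting state. He then follows Lemma~\ref{lem:count}(b). Either a rule is broken, or the final test checks~\eqref{eq:correct} and leads to $\st{fail}$.
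\end{proof}

\paragraph{The system $\PS$.}
The arena of $\Gm$ is a turn-based \PMS. We record every choice in the control state to which it leads, so distinct successors of a configuration have distinct control states. Forced steps belong to Refuter. The rounds are implemented by the following states, which also remember the challenged content, the flag, whether this is round $0$, and whether the current list is still empty.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
State & Owner & Successors\\
\hline
$\st{round}$ & Prover & $\st{flag}_0$, $\st{flag}_1$\\
$\st{flag}_f$, $\st{ans}_w$ & Refuter & $\st{ask}$, $\st{tick}$\\
$\st{ask}$ & Refuter & $\st{item}$, $\st{wait}$\\
$\st{item}$, $\st{d}_0$, $\st{d}_1$ & Refuter & $\st{item}$, $\st{d}_0$, $\st{d}_1$, $\st{wait}$\\
$\st{wait}$ & Prover & $\st{ans}_w$ for each admissible answer $w$\\
$\st{tick}$ & Refuter & pop, then $\st{round}$ if $f=0$ and the final test if $f=1$\\
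\hline
\end{tabular}
\end{center}
A number in a list is written as $\st{item}$ followed by any string of digits $\st{d}_0,\st{d}_1$. The string is read in binary, least significant digit first, modulo $2^n$ (the empty string is $0$). So every string denotes a number, and the arena does not depend on $n$.

We obtain $\PS$ by giving Refuter one more move from each state $\st{ans}_w$, to a new state $\st{audit}$. From there Prover writes digits forever, using her own copies of the states $\st{d}_0,\st{d}_1$. The first $n$ of these digits form a number $\ell<2^n$, the \emph{pointer}. The audit is not part of $\Gm$. Its purpose is to let Prover point at a digit which shows that the premise of a rule is false.

Each control state is labelled by a proposition of its own. In formulas, $\st{ask}$, $\st{ans}$, $\st{d}_1$ and so on abbreviate the disjunction of all control states of that kind, including the copies used in the audit.

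\subsection{Construction of the \ATLs\ formula}

We define an \LTL\ formula $\psi$ that expresses the two rules. It is meant for a play that starts at the $\st{ask}$ state of a query $e$ and enters the audit right after answering a query $e'$, possibly $e$ itself. Let $a$ and $a'$ be their names and $\ell$ the pointer. For $0\le i<n$ put
\[
\mi{bit}_i=\opX^{i+1}\st{d}_1\wedge\bigwedge_{j=1}^{i}\opX^j(\st{d}_0\vee\st{d}_1),\qquad
p_i=\opF(\st{audit}\wedge\mi{bit}_i),\qquad
p_i^+=p_i\oplus\bigwedge_{j<i}p_j .
\]
At an $\st{item}$ or $\st{audit}$ state, $\mi{bit}_i$ gives digit $i$ of the number written next. Anywhere before the audit, $p_i$ therefore gives digit $i$ of $\ell$, and $p_i^+$ gives digit $i$ of $(\ell+1)\bmod 2^n$. Next put
\[
\mi{has}=\neg\st{ans}\opU\Bigl(\st{item}\wedge\bigwedge_{i<n}(\mi{bit}_i\leftrightarrow p_i)\Bigr),\qquad
\mi{has}_+=\neg\st{ans}\opU\Bigl(\st{item}\wedge\bigwedge_{i<n}(\mi{bit}_i\leftrightarrow p_i^+)\Bigr).
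\]
At the $\st{ask}$ state of a query, these give the digits $\ell$ and $(\ell+1)\bmod 2^n$ of its name. For $b\in\{\mi{in},\mi{old},\mi{out},\mi{new}\}$, the bit $b$ of its answer is given by
\[
[b]=\neg\st{ans}\opU\bigvee_{w:\ b(w)=1}\st{ans}_w .
\]
To evaluate any such formula $\chi$ at the last query $e'$, we write $\chi'=\opF(\st{ask}\wedge\chi\wedge\opX\opG\neg\st{ask})$. Finally, put
\begin{align*}
\mi{same}&=\neg\st{tick}\opU\st{audit}, &
\mi{inc}&=(\mi{has}_+\oplus\mi{has}_+')\leftrightarrow\Bigl((\mi{has}\wedge\neg\mi{has}')\vee\bigwedge_{i<n}p_i\Bigr),\\
\mi{after}&=\neg\st{tick}\opU(\st{tick}\wedge\opX\,\mi{same}), &
\mi{eq}&=\mi{has}\leftrightarrow\mi{has}',
\end{align*}
and
\[
\psi=\Bigl((\mi{same}\wedge\mi{inc})\to([\mi{out}]\leftrightarrow[\mi{in}]')\Bigr)\ \wedge\
\Bigl((\mi{after}\wedge\mi{eq})\to([\mi{new}]\leftrightarrow[\mi{old}]')\Bigr).
\]
On a play without an audit, $\mi{same}$ and $\mi{after}$ are false, so $\psi$ holds.

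\begin{lem}\label{lem:audit}
Fix a history from the $\st{ask}$ state of $e$ to the answer of $e'$, and continue it by an audit with pointer $\ell$. If the pair $(e,e')$ obeys \textup{(R1)} and \textup{(R2)}, then $\psi$ holds for some $\ell$. Otherwise $\psi$ fails for every $\ell$. (For $e=e'$ both rules hold vacuously.)
\end{lem}

\begin{proof}
The formula $\mi{same}$ says that $e$ and $e'$ are in the same round, and $\mi{after}$ says that $e'$ is in the round after that of $e$. At most one of them holds. Only $\mi{eq}$ and $\mi{inc}$ depend on $\ell$.

Clearly $\mi{eq}$ holds for all $\ell$ iff $a'=a$. Moreover, $a'\equiv a+1\pmod K$ iff, in passing from $a$ to $a'$, digit $0$ flips, and for each $\ell<2^n-1$, digit $\ell+1$ flips exactly when digit $\ell$ goes from $1$ to $0$. The first requirement is $\mi{inc}$ for the pointer $2^n-1$, and the others are $\mi{inc}$ for the remaining pointers. So $\mi{inc}$ holds for all $\ell$ iff $a'\equiv a+1\pmod K$.

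Thus $\psi$ fails for all $\ell$ exactly when the premise of one of the rules is true and its conclusion is false.
\end{proof}

Let $q$ range over the control states that Prover owns in $\Gm$, which excludes the audit states, and let $\hat q$ range over all control states. The formula of Theorem~\ref{thm:reduction} is
\[
\varphi\;=\;\opA\opG\bigwedge_{q,\hat q}\bigl((q\wedge\opE\opX\,\hat q)\to\opA\opX\,\hat q\bigr)
\;\wedge\;\opA\opG\,\neg\st{fail}
\;\wedge\;\opA\opG\bigl(\st{ask}\to\can{\mi{env}}\psi\bigr).
\]
Its first conjunct says that, outside audits, each node of Prover has exactly one child. This is where the pruning by the environment matters: it commits Prover to the same answers under all the evaluations of $\can{\mi{env}}\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Both $\PS$ and $\varphi$ can be written down in polynomial time. By Lemma~\ref{lem:game}, it suffices to show that Prover wins $\Gm$ iff some tree in $\mi{exec}(\GS(\PS))$ satisfies $\varphi$.

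Let Prover have a winning strategy in $\Gm$. Form $\Tr$ by keeping the child that the strategy prescribes at each of her nodes outside audits, and all children elsewhere. The first two conjuncts of $\varphi$ hold in $\Tr$. Consider the $\st{ask}$ node of a query $e$. From this node $\mi{env}$ has no choice until Refuter starts an audit, say after a query $e'$. The history up to that point follows the winning strategy, so $(e,e')$ obeys the rules. All pointers are present in $\Tr$, and $\mi{env}$ writes the one provided by Lemma~\ref{lem:audit}. Outcomes without an audit also satisfy $\psi$. So the third conjunct holds.

Conversely, let $\Tr$ satisfy $\varphi$. By the first conjunct, the part of $\Tr$ outside audits is the tree of a strategy for Prover in $\Gm$. By the second, the plays of this strategy avoid $\st{fail}$. Suppose that one of them contains a pair $(e,e')$ that breaks a rule. Take any strategy of $\mi{env}$ in $\Tr$ from the $\st{ask}$ node of $e$. On the path from there to the answer of $e'$, each node either belongs to Refuter or has a single child. The node of that answer belongs to Refuter, so its $\st{audit}$ child is in $\Tr$. Hence some outcome of the strategy follows this path and enters the audit. By Lemma~\ref{lem:audit} this outcome falsifies $\psi$, contradicting the third conjunct. So Prover's strategy is winning.
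\end{proof}

\begin{rem}
As in the reduction of~\cite{BMP26}, the system can be made independent of $\alpha$, so that one fixed \PMS\ is already hard. Only the first move of $\PS$ depends on $\alpha$. Replace it by a loop in which Prover, at each step, either pushes some $(\lambda,0)$ and enters a new state $\st{o}_\lambda$, or enters a new state $\st{go}$ from which the announcements begin. If $\lambda_0,\dots,\lambda_{|\alpha|}$ are the contents of the opening, add to $\varphi$ the conjunct $\opA\bigl(\bigwedge_{i\le|\alpha|}\opX^{i+1}\st{o}_{\lambda_i}\wedge\opX^{|\alpha|+2}\st{go}\bigr)$. It forces the tree to begin with the single path that pushes the opening, and the rest of the proof is unchanged.
\end{rem}

\section{Conclusion}\label{sec:conc}

Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} together prove Theorem~\ref{thm:main}. Each of the four exponentials in the lower bound has a separate source. An \LTL\ formula compares $n$-bit numbers, so it can read any of the $2^n$ digits of a name. A strategic quantifier chooses the digit, so it can compare names below $2^{2^n}$. The environment's commitment to one tree turns pairwise comparisons into a counter with triply exponentially many values. Finally, the stack turns this counter into the tape of an alternating machine.

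Our formula nests temporal operators under one quantifier. It therefore does not settle the question, raised in~\cite{BMP26}, of the exact complexity for the fragment \textsf{ATL}$^+$.

\begin{thebibliography}{BMP26}

\bibitem[AHK02]{AHK02}
R.~Alur, T.~A. Henzinger, and O.~Kupferman. Alternating-time temporal logic. \emph{J. ACM}, 49(5):672--713, 2002.

\bibitem[BFL91]{BFL91}
L.~Babai, L.~Fortnow, and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity}, 1:3--40, 1991.

\bibitem[BM17]{BM17}
L.~Bozzelli and A.~Murano. On the complexity of ATL and ATL* module checking. In \emph{GandALF}, 2017. arXiv:1709.02107.

\bibitem[BMP10]{BMP10}
L.~Bozzelli, A.~Murano, and A.~Peron. Pushdown module checking. \emph{Formal Methods in System Design}, 36(1):65--95, 2010.

\bibitem[BMP26]{BMP26}
L.~Bozzelli, A.~Murano, and A.~Peron. Module checking of pushdown multi-agent systems. \emph{Logical Methods in Computer Science}, 22(1):13:1--13:40, 2026. Conference version in \emph{KR}, 2020. arXiv:2003.04728.

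\bibitem[Boz07]{Boz07}
L.~Bozzelli. Complexity results on branching-time pushdown model checking. \emph{Theoretical Computer Science}, 379:286--297, 2007.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1):114--133, 1981.

\bibitem[CSW16]{CSW16}
T.~Chen, F.~Song, and Z.~Wu. Global model checking on pushdown multi-agent systems. In \emph{AAAI}, 2016.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem[FZ12]{FZ12}
W.~Fridman and M.~Zimmermann. Playing pushdown parity games in a hurry. In \emph{GandALF}, 2012. arXiv:1210.2458.

\bibitem[JM14]{JM14}
W.~Jamroga and A.~Murano. On module checking and strategies. In \emph{AAMAS}, 2014.

\bibitem[JM15]{JM15}
W.~Jamroga and A.~Murano. Module checking of strategic ability. In \emph{AAMAS}, 2015.

\bibitem[KV96]{KV96}
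O.~Kupferman and M.~Y. Vardi. Module checking. In \emph{CAV}, 1996.

\bibitem[KV05]{KV05}
O.~Kupferman and M.~Y. Vardi. From linear time to branching time. \emph{ACM Trans. Computational Logic}, 6(2):273--294, 2005.

\bibitem[LLS84]{LLS84}
R.~E. Ladner, R.~J. Lipton, and L.~J. Stockmeyer. Alternating pushdown and stack automata. \emph{SIAM J. Computing}, 13(1):135--155, 1984.

\bibitem[LMS04]{LMS04}
C.~L\"oding, P.~Madhusudan, and O.~Serre. Visibly pushdown games. In \emph{FSTTCS}, 2004.

\bibitem[MP15]{MP15}
A.~Murano and G.~Perelli. Pushdown multi-agent system verification. In \emph{IJCAI}, pages 1090--1096, 2015.

\bibitem[MS95]{MS95}
D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoretical Computer Science}, 141:69--107, 1995.

\bibitem[Pit07]{Pit07}
N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3), 2007.

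\bibitem[VS85]{VS85}
M.~Y. Vardi and L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.

\bibitem[VW94]{VW94}
M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Information and Computation}, 115(1):1--37, 1994.

\bibitem[Wal01]{Wal01}
I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Information and Computation}, 164(2):234--263, 2001.

\bibitem[Zie98]{Zie98}
W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
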